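\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Theo}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Koro}[Def]{Corollary}
\newtheorem{Ques}[Def]{Question}
\theoremstyle{definition}
\newtheorem{Bsp}[Def]{Example}
\newtheorem{Rem}[Def]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\diag}{\operatorname{diag}}

\title{\bf Commutants and quasisimilarity of Cowen--Douglas operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification: Primary 47B13, 47A65; Secondary 47B20, 16R10.}
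\footnotetext{Keywords: Commutant; Cowen--Douglas operator; Polynomial identity; Quasisimilarity; Strongly irreducible operator.}}

\begin{abstract}
Herrero asked for which operators $T$ every operator quasisimilar to $T$ is similar to $T$. We solve this problem for all Cowen--Douglas operators and, more generally, for Hilbert space operators whose commutant satisfies a polynomial identity and has no nonzero idempotent of finite rank. We prove: $(1)$ For such $T$, quasisimilarity implies similarity if and only if every quasiaffinity commuting with $T$ is invertible. A Cowen--Douglas operator is quasisimilar to the members of either one or continuum many similarity classes. $(2)$ If $T\in B_n(\Omega)$ and some point of $\partial\Omega$ is not an eigenvalue of $T$, then $T$ is quasisimilar to a strongly irreducible operator in $B_n(\Omega)$. Hence strong irreducibility of Cowen--Douglas operators is not preserved by quasisimilarity. This answers a question of Davidson and Herrero in the negative, contrary to the answer in the literature. It also follows that the commutant of a strongly irreducible Cowen--Douglas operator can be noncommutative modulo its radical, and that strongly irreducible decompositions of Cowen--Douglas operators are not unique.
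\end{abstract}

\section{Introduction}

Let $H$ be a separable complex Hilbert space and $T$ a bounded linear operator on $H$. The \emph{commutant} of $T$ is the algebra
$$\{T\}':=\{F\in B(H)\mid FT=TF\}.$$
A \emph{quasiaffinity} is an injective operator with dense range. Operators $T$ and $R$ are \emph{quasisimilar} if there are quasiaffinities $X$ and $Y$ with $XT=RX$ and $YR=TY$. The operator $T$ is \emph{strongly irreducible} if $0$ and $I$ are the only idempotents in $\{T\}'$. On a finite-dimensional space, quasisimilarity is similarity, and the strongly irreducible operators are those with a single Jordan block.

Quasisimilarity is due to Sz.-Nagy and Foias \cite{SF}, and strong irreducibility to Gilfeather \cite{Gil}. Two problems about these notions are recorded as open in \cite[Section 1]{XJXJ}, where their history can be found.

\smallskip
{\bf Herrero's problem.} Under what conditions on $T$ is every operator quasisimilar to $T$ similar to $T$?

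\smallskip
{\bf Jiang's problem.} Which strongly irreducible operators remain strongly irreducible under quasisimilarity?

\smallskip
Known results on the first problem mostly compare two operators from a special class, such as injective unilateral weighted shifts (see \cite{Sh}), homogeneous operators (see \cite{U}), or operators with a flag structure (see \cite{XJXJ}). We shall compare $T$ with arbitrary operators.

Let $\Omega$ be a nonempty connected open subset of $\C$ and $n$ a positive integer. The \emph{Cowen--Douglas class} $B_n(\Omega)$ of \cite{CD} consists of the operators $T$ such that $T-w$ is surjective with $n$-dimensional kernel for all $w\in\Omega$, and these kernels span a dense subspace. The basic example is the backward shift of multiplicity $n$, which lies in $B_n(\D)$, where $\D$ is the open unit disc.

The first theorem solves Herrero's problem for a class of operators containing every $B_n(\Omega)$.

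\begin{Theo}\label{MAIN1}
$(1)$ Suppose that $\{T\}'$ satisfies a polynomial identity and contains no nonzero idempotent of finite rank. Then every operator quasisimilar to $T$ is similar to $T$ if and only if every quasiaffinity in $\{T\}'$ is invertible.

$(2)$ Every $T\in B_n(\Omega)$ satisfies the assumptions of $(1)$. If $\{T\}'$ contains an injective operator that is not invertible, then $T$ is quasisimilar to continuum many pairwise non-similar operators in $B_n(\Omega)$.
\end{Theo}

The sufficiency in (1) is elementary and well known; the new point is the necessity. Some assumption on $\{T\}'$ is needed for it, as the identity operator on an infinite-dimensional space shows. Herrero's problem is posed for arbitrary operators on Banach spaces, and we do not solve it in that generality.

The second theorem concerns Jiang's problem. We write $T^{(n)}$ for the direct sum of $n$ copies of $T$.

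\begin{Theo}\label{MAIN2}
Let $T\in B_n(\Omega)$, and suppose that $\{T\}'$ contains an injective operator $Q$ with
$$\inf_{w\in\Omega}\big\|Q|_{\ker(T-w)}\big\|=0.$$

$(1)$ $T$ is quasisimilar to continuum many pairwise non-similar strongly irreducible operators in $B_n(\Omega)$.

$(2)$ If $T=T_0^{(n)}$ with $T_0\in B_1(\Omega)$, then the commutant of each of these operators has zero Jacobson radical and has $M_n(\C)$ as a quotient.
\end{Theo}

If a point $\lambda\in\partial\Omega$ is not an eigenvalue of $T$, then one may take $Q=T-\lambda$. In particular, the theorem applies to every power bounded $T\in B_n(\D)$: its powers tend to zero strongly, so it has no eigenvalue of modulus one. The assumption on $Q$ cannot be omitted, by Example \ref{exdir}. Two boundary points give the following consequence.

\begin{Koro}\label{MAINCOR}
Let $T\in B_n(\Omega)$, and suppose that two distinct points of $\partial\Omega$ are not eigenvalues of $T$. Then there are strongly irreducible operators $R_1,R_2,R_3\in B_n(\Omega)$, all quasisimilar to $T$, such that $R_1\oplus R_2$ is similar to $T\oplus R_3$. In particular, some operator in $B_{2n}(\D)$ is similar both to a direct sum of $2$ and to a direct sum of $n+1$ strongly irreducible operators.
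\end{Koro}

Theorem \ref{MAIN2} and Corollary \ref{MAINCOR} contradict three published statements:

\smallskip
(a) an operator quasisimilar to a strongly irreducible Cowen--Douglas operator is strongly irreducible, which was given in \cite{JH} as the answer to a question of Davidson and Herrero \cite{DH};

(b) the commutant of a strongly irreducible Cowen--Douglas operator is commutative modulo its radical \cite{J};

(c) the strongly irreducible decomposition of a Cowen--Douglas operator is unique up to similarity \cite{JGJ}.

\smallskip\noindent
These results are still being quoted and applied (see, for instance, \cite{XJXJ,JY}). We have not tried to locate the gaps in their proofs. Instead we give two explicit counterexamples, Examples \ref{exsub} and \ref{exloc}, which can be checked without our main theorems. A valid form of (a) is in Remark \ref{remlocal}.

Both theorems come from one way of changing the norm of $H$. It is combined with several ideas from elsewhere. Baire category is used to make isomorphism constants uniform, as in the work of Ferenczi and Rosendal on Banach spaces \cite{FR}. Polynomial identities are excluded by a version of the staircase argument for matrix units (see \cite{AL}). Endomorphisms are controlled by a few linear conditions, as in Brenner's work on systems of subspaces \cite{Br}. Corollary \ref{MAINCOR} is an analogue of the non-unique decompositions of torsion-free abelian groups found by J\'onsson \cite{Jo}.

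Section \ref{BASIC} collects facts on commutants and describes the change of norm. Theorem \ref{MAIN1} is proved in Section \ref{SIM}. Section \ref{SI} contains the proofs of Theorem \ref{MAIN2} and Corollary \ref{MAINCOR}, followed by the examples and two questions.

\section{Commutants and changes of norm}\label{BASIC}

Here we fix notation and construct the operators to be used later.

For vectors $x,y$, let $x\otimes y$ be the operator $z\mapsto\langle z,y\rangle x$. We put $K_w(T):=\ker(T-w)$. If $XT=RX$, then $X$ restricts to a map
$$X(w):K_w(T)\longrightarrow K_w(R).$$
In particular, $\A_w(T):=\{F(w)\mid F\in\{T\}'\}$ is a unital algebra of operators on $K_w(T)$. For $T\in B_n(\Omega)$, the spaces $K_w(T)$ with $w\in\Omega$ have local holomorphic frames (see \cite[Section 1]{CD}). In such a frame, the matrix of $F(w)$ is continuous in $w$ for each $F\in\{T\}'$.

\begin{Lem}\label{fibre}
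Let $T\in B_n(\Omega)$.

$(1)$ The homomorphism $F\mapsto(F(w))_{w\in\Omega}$ is injective on $\{T\}'$. Hence $\{T\}'$ satisfies the standard identity of degree $2n$.

$(2)$ If $F\in\{T\}'$ is idempotent, then the rank of $F(w)$ does not depend on $w\in\Omega$. Hence a nonzero idempotent in $\{T\}'$ has infinite rank, and $T$ is strongly irreducible if $n=1$.

$(3)$ Every injective $F\in\{T\}'$ is a quasiaffinity.
\end{Lem}

\begin{proof}
The spaces $K_w(T)$ span a dense subspace, so (1) follows from the Amitsur--Levitzki theorem \cite{AL}. In (2), the rank of $F(w)$ is its trace, which is continuous on the connected set $\Omega$; moreover, eigenvectors for distinct eigenvalues are linearly independent. In (3), each $F(w)$ is bijective, so $\ran F$ contains every $K_w(T)$.
\end{proof}

\begin{Lem}\label{qs}
Let $T\in B_n(\Omega)$, and let $X,Y$ be quasiaffinities with $XT=RX$ and $YR=TY$.

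$(1)$ For $w\in\Omega$, the maps $X(w)$ and $Y(w)$ are bijective, and $\A_w(R)=X(w)\A_w(T)X(w)^{-1}$.

$(2)$ If $\ran(R-\lambda)\subseteq\ran X$ for some $\lambda\notin\Omega$, then $R\in B_n(\Omega)$.
\end{Lem}

\begin{proof}
(1) Both maps are injective and $K_w(T)$ is finite-dimensional, so both are bijective. The element $Y(w)X(w)$ of the finite-dimensional algebra $\A_w(T)$ is then invertible in this algebra. Since $X\{T\}'Y\subseteq\{R\}'$, we get
$$X(w)\A_w(T)X(w)^{-1}=X(w)\A_w(T)Y(w)\subseteq\A_w(R).$$
By symmetry, the two algebras have the same dimension.

(2) By (1), the spaces $K_w(R)$ have dimension $n$ and span a dense subspace. For $w\in\Omega$,
$$\ran(R-w)\supseteq\ran X(T-w)=\ran X\supseteq\ran(R-\lambda).$$
Now $(w-\lambda)y=(R-\lambda)y-(R-w)y$ shows that $R-w$ is surjective.
\end{proof}

Now let $T$ be an arbitrary operator on $H$. Given a quasiaffinity $Q\in\{T\}'$ and $\lambda\in\C$, we define
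$$(\dag)\qquad D:=\big(Q^*Q+(T-\lambda)^*(T-\lambda)\big)^{1/2}.$$
This operator is positive and injective. Its spectral projection for a Borel set $\Delta$ is denoted by $P(\Delta)$. Note that $\ran P([a,b])\subseteq\ran D$ whenever $a>0$.

\begin{Lem}\label{renorm}
Let $g_1,g_2,\dots$ be vectors in $\ran D$ such that $\sum_i g_i\otimes g_i$ converges strongly to a bounded operator $\Gamma$, and put $A:=(D^2+\Gamma)^{1/2}$.

$(1)$ There is a unique operator $R$ on $H$ with $RA=AT$. There is a contraction $Z$ with
$$ZA=T-\lambda,\qquad AZ=R-\lambda,\qquad ZR=TZ.$$

$(2)$ $R$ is quasisimilar to $T$.

$(3)$ If $T\in B_n(\Omega)$ and $D$ is not bounded below, then $R\in B_n(\Omega)$.
\end{Lem}

\begin{proof}
We have
$$\|Ax\|^2=\|Qx\|^2+\|(T-\lambda)x\|^2+\sum_i|\langle x,g_i\rangle|^2.$$
So the positive operator $A$ is a quasiaffinity, and there are contractions $Y$ and $Z$ with $YA=Q$ and $ZA=T-\lambda$.

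(1) Put $R:=\lambda+AZ$. Then $RA=AT$ and $ZR=TZ$. Uniqueness holds because $A$ has dense range.

(2) From $YRA=QT=TQ=TYA$ we get $YR=TY$. The range of $Y$ contains that of $Q$, so it remains to show that $Y$ is injective. Suppose that $Yy=0$, and write $y=\lim_m Ax_m$. Then $Qx_m\to0$ and $(T-\lambda)x_m\to Zy$. Hence
$$QZy=\lim_m(T-\lambda)Qx_m=0,$$
and $Zy=0$. Thus $Dx_m\to0$. Since $g_i\in\ran D$, it follows that $\langle x_m,g_i\rangle\to0$ for each $i$. The vectors $(\langle x_m,g_i\rangle)_i$ form a Cauchy sequence in $\ell^2$, because $(Ax_m)$ is a Cauchy sequence. Therefore they tend to $0$ in $\ell^2$, and $y=0$.

(3) Choose unit vectors $x_m$ with $Dx_m\to0$. If $\lambda\in\Omega$, then $T-\lambda$ is Fredholm, so a subsequence of $(x_m)$ converges. Its limit is a unit vector in $\ker Q$, which is impossible. Thus $\lambda\notin\Omega$, and Lemma \ref{qs}(2) applies with $X=A$.
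\end{proof}

In other words, $R$ is the extension of $T$ to the completion of $H$ in the norm $\|Ax\|$. We call $R$ the operator \emph{associated with} $A$.

\section{Similarity classes}\label{SIM}

The aim of this section is Theorem \ref{MAIN1}. We start with a restriction on operators in the commutant that are close to having rank one.

Recall that a complex algebra with a polynomial identity satisfies a multilinear one. After renaming the variables, a nonzero multilinear identity of degree $d$ takes the form
$$(*)\qquad X_d\cdots X_2X_1=\sum_{\sigma\ne\mathrm{id}}\alpha_\sigma X_{\sigma(d)}\cdots X_{\sigma(2)}X_{\sigma(1)},$$
where $\alpha_\sigma\in\C$ and $\sigma$ runs over the nontrivial permutations of $\{1,\dots,d\}$. For a nonzero algebra we have $d\ge2$.

\begin{Lem}\label{stair}
Suppose that $\{R\}'$ satisfies $(*)$ and contains no nonzero idempotent of finite rank. For $1\le i\le d$, let $(E_{i,k})_k$ be a bounded sequence in $\{R\}'$ whose distance from the set of operators of rank at most one tends to $0$. Then $\|E_{d,k}\cdots E_{1,k}\|\to0$ as $k\to\infty$.
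\end{Lem}

\begin{proof}
We first prove a claim: if $(E_k)$ is a bounded sequence in $\{R\}'$, the operators $F_k$ have rank at most one, and $\|E_k-F_k\|\to0$, then $\tau_k:=\tr F_k\to0$.

Otherwise, we may assume that $\inf_k|\tau_k|>0$. Since $F_k^2=\tau_kF_k$, we have
$$(\zeta-F_k)^{-1}=\frac1\zeta+\frac{F_k}{\zeta(\zeta-\tau_k)}.$$
These resolvents are bounded, uniformly in $k$, on the circles $|\zeta-\tau_k|=|\tau_k|/2$. So, for large $k$, the circle avoids the spectrum of $E_k$, and the corresponding Riesz idempotent $e_k\in\{R\}'$ of $E_k$ satisfies $\|e_k-F_k/\tau_k\|<1$. Idempotents at distance less than $1$ have the same rank. Hence $e_k$ has rank one, a contradiction.

Now suppose that the lemma fails. Passing to a subsequence, we may assume that the norms $\|E_{d,k}\cdots E_{1,k}\|$ are bounded away from $0$. Choose bounded sequences of vectors such that $F_{i,k}:=x_{i,k}\otimes y_{i,k}$ satisfies $\|E_{i,k}-F_{i,k}\|\to0$. We may also assume that all the limits
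$$a_{ij}:=\lim_k\langle x_{j,k},y_{i,k}\rangle$$
exist. Since $F_{i,k}F_{j,k}=\langle x_{j,k},y_{i,k}\rangle\,x_{i,k}\otimes y_{j,k}$, we have $E_{i,k}E_{j,k}\to0$ whenever $a_{ij}=0$. Thus $a_{i+1,i}\ne0$ for $1\le i<d$. For $i<j$, the claim applied to $E_{j,k}E_{j-1,k}\cdots E_{i,k}$ gives
$$0=\lim_k\tr(F_{j,k}F_{j-1,k}\cdots F_{i,k})=a_{j,j-1}\cdots a_{i+1,i}\,a_{ij}.$$
Hence $a_{ij}=0$ for all $i<j$. Every monomial on the right of $(*)$ contains a factor $X_iX_j$ with $i<j$. Therefore $(*)$ gives $E_{d,k}\cdots E_{1,k}\to0$, a contradiction.
\end{proof}

\begin{Lem}\label{point}
If $Q\in\{T\}'$ is a non-invertible quasiaffinity, then there is $\lambda\in\C$ such that the operator $D$ in $(\dag)$ is not bounded below.
\end{Lem}

\begin{proof}
The operators $T$ and $Q$ act on the Banach space $\ell^\infty(H)/c_0(H)$, in which the class of $(x_m)$ has norm $\limsup\|x_m\|$. As $Q$ is not bounded below, its kernel on this space is nonzero. This kernel is closed and $T$-invariant. Let $\lambda$ be an approximate eigenvalue of the restriction of $T$ to it. Taking suitable terms of representing sequences, we obtain unit vectors $x\in H$ for which $\|Qx\|$ and $\|(T-\lambda)x\|$ are both arbitrarily small.
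\end{proof}

For the next construction, fix $T$, $Q$ and $\lambda$ as in Lemma \ref{point}, and an integer $d\ge2$. Since $D$ is injective and not bounded below, there are pairwise disjoint closed intervals $\Delta_k\subseteq(0,k^{-d}]$ with $P(\Delta_k)\ne0$ for $k\ge1$. Choosing a unit vector in the range of each $P(\Delta_k)$, we get an orthonormal sequence $(v_k)$ with
$$v_k\in\ran D,\qquad \|Dv_k\|\le k^{-d}.$$
Let $\Sigma$ be the compact metrizable space of all sequences $t=(t_k)_{k\ge1}$ with $t_k\in\{0,1,\dots,d\}$. For $t\in\Sigma$, put
$$A_t:=\Big(D^2+\sum_{k\ge1}k^{2(t_k-d)}\,v_k\otimes v_k\Big)^{1/2},$$
and let $T_t$ be the operator associated with $A_t$. By Lemma \ref{renorm}, each $T_t$ is quasisimilar to $T$, and the norms $\|T_t\|$ are uniformly bounded.

\begin{Lem}\label{analytic}
For $C\ge1$, let $\mathcal S_C$ be the set of pairs $(t,R)$ such that $GT_t=RG$ for some invertible $G$ with $\|G\|,\|G^{-1}\|\le C$. Then $\{t\mid(t,R)\in\mathcal S_C\}$ is an analytic subset of $\Sigma$ for each operator $R$ on $H$, and $\{(t,s)\mid(t,T_s)\in\mathcal S_C\}$ is an analytic subset of $\Sigma^2$.
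\end{Lem}

\begin{proof}
If $s$ and $t$ agree in the first $k$ coordinates, then $\|(A_s^2-A_t^2)x\|^2\le\sum_{i>k}|\langle x,v_i\rangle|^2$. So $t\mapsto A_t^2$ is continuous in the strong operator topology. The square root is strongly continuous on bounded sets of positive operators, so $t\mapsto A_t$ is strongly continuous as well. The identity
$$(T_t-T_s)A_s=T_t(A_s-A_t)+(A_t-A_s)T$$
and the density of $\ran A_s$ show that $t\mapsto T_t$ is strongly continuous.

The ball of radius $C$ in $B(H)$ is a Polish space in the strong operator topology, and multiplication is jointly continuous on it. Hence the equations $GG'=G'G=I$ and $GT_t=RG$ define a closed set of triples $(t,G,G')$. The first set is a projection of this closed set. The second is treated in the same way.
\end{proof}

\begin{Prop}\label{meagre}
Suppose that $\{R\}'$ satisfies a multilinear identity of degree $d$ and contains no nonzero idempotent of finite rank. Then the set of $t\in\Sigma$ for which $T_t$ is similar to $R$ is meagre.
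\end{Prop}

\begin{proof}
Suppose not. We may assume that $R$ acts on $H$. For some integer $C$, the set $\Sigma_C:=\{t\mid(t,R)\in\mathcal S_C\}$ is not meagre. Being analytic, it has the Baire property \cite[Theorem 21.6]{K}. So it is comeagre in a cylinder $W$ obtained by fixing the first $k_0$ coordinates. For $k>k_0$, each cyclic permutation of the values of the $k$-th coordinate is a homeomorphism of $W$. Intersecting countably many comeagre sets, we find $t\in W$ with the following property: for all $k>k_0$ and $0\le j\le d$, the sequence $t^{k,j}$ obtained from $t$ by replacing $t_k$ with $j$ belongs to $\Sigma_C$.

Fix $k>k_0$. We abbreviate $A_{t^{k,j}}$ and $T_{t^{k,j}}$ to $A_j$ and $T_j$, and choose $G_j$ with $G_jT_j=RG_j$ and $\|G_j\|,\|G_j^{-1}\|\le C$. Then
$$\|A_jx\|^2=q(x)+k^{2(j-d)}|\langle x,v_k\rangle|^2,$$
where $q$ is a nonnegative quadratic form independent of $j$, and $q(v_k)=\|Dv_k\|^2\le k^{-2d}$. In particular, $\|A_jx\|\le k\|A_{j-1}x\|$. So, for $1\le j\le d$, there is a contraction $L_j$ with
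$$L_jA_{j-1}=k^{-1}A_j,$$
and it satisfies $L_jT_{j-1}=T_jL_j$.

If $x\perp v_k$, then $\|A_jx\|=\|A_{j-1}x\|$. Thus $L_j$ has norm $1/k$ on the closure of $A_{j-1}(v_k^\perp)$, which has codimension at most one. Hence $L_j$ is within $1/k$ of an operator of rank at most one. On the other hand,
$$\|L_d\cdots L_1A_0v_k\|=k^{-d}\|A_dv_k\|\ge k^{-d},\qquad \|A_0v_k\|\le\sqrt2\,k^{-d},$$
so that $\|L_d\cdots L_1\|\ge1/\sqrt2$.

Now put $E_{j,k}:=G_jL_jG_{j-1}^{-1}$. This operator commutes with $R$, has norm at most $C^2$, and is within $C^2/k$ of an operator of rank at most one. Moreover,
$$\|E_{d,k}\cdots E_{1,k}\|=\|G_dL_d\cdots L_1G_0^{-1}\|\ge\frac1{\sqrt2\,C^2}$$
for every $k>k_0$. This contradicts Lemma \ref{stair}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{MAIN1}.}
(1) Suppose that every quasiaffinity in $\{T\}'$ is invertible. If $X$ and $Y$ are quasiaffinities with $XT=RX$ and $YR=TY$, then $YX$ is invertible. So $Y$ is bijective, and $R$ is similar to $T$.

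Conversely, suppose that $\{T\}'$ contains a non-invertible quasiaffinity $Q$. Let $d$ be the degree of a multilinear identity of $\{T\}'$, and form the operators $T_t$. By Proposition \ref{meagre} with $R=T$, some $T_t$ is not similar to $T$, although it is quasisimilar to $T$.

(2) The first assertion is contained in Lemma \ref{fibre}. By the same lemma, an injective $Q\in\{T\}'$ is a quasiaffinity. Suppose that $Q$ is not invertible, and form the operators $T_t$ with $d=2n$. All of them lie in $B_n(\Omega)$ by Lemma \ref{renorm}(3), so Proposition \ref{meagre} applies to $R=T_s$ for every $s\in\Sigma$. Thus
$$\{(t,s)\in\Sigma^2\mid T_t\mbox{ is similar to }T_s\}$$
has meagre sections. This set is analytic by Lemma \ref{analytic}, and hence meagre by the Kuratowski--Ulam theorem \cite[Theorem 8.41]{K}. Mycielski's theorem \cite[Theorem 19.1]{K} says that, for a meagre relation on a nonempty perfect Polish space, there is a Cantor set of pairwise unrelated points. This gives the required operators. \qed

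\section{Strongly irreducible operators}\label{SI}

We turn to Theorem \ref{MAIN2} and Corollary \ref{MAINCOR}. Idempotents will be ruled out by means of the following property, in which $\sigma(\cdot)$ denotes the spectrum.

\begin{Def}
Let $R\in B_n(\Omega)$ and $\lambda\in\C$. We say that $\{R\}'$ is \emph{asymptotically scalar at} $\lambda$ if there is a sequence $w_k\to\lambda$ in $\Omega$ such that $\diam\sigma(F(w_k))\to0$ for every $F\in\{R\}'$.
\end{Def}

\begin{Lem}\label{scalar}
Let $R\in B_n(\Omega)$, and suppose that $\{R\}'$ is asymptotically scalar at $\lambda$.

$(1)$ $R$ is strongly irreducible.

$(2)$ Let $\widetilde R\in B_n(\Omega)$, and let $X,Y$ be quasiaffinities with $XR=\widetilde RX$, $Y\widetilde R=RY$ and $XY=\widetilde R-\mu$, where $\mu\ne\lambda$. Then $\{\widetilde R\}'$ is asymptotically scalar at $\lambda$.
\end{Lem}

\begin{proof}
(1) By Lemma \ref{fibre}, an idempotent $F\ne0,I$ in $\{R\}'$ has $\sigma(F(w))=\{0,1\}$ for all $w\in\Omega$.

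(2) If $F\in\{\widetilde R\}'$, then $YFX\in\{R\}'$, and $X(w)(YFX)(w)X(w)^{-1}=(w-\mu)F(w)$. Since $w_k-\mu\to\lambda-\mu\ne0$, the assertion follows.
\end{proof}

Next comes a piece of linear algebra. Let $a\in M_n(\C)$ be the nilpotent Jordan block. We define a subspace of $W:=(\C^n)^5$ by
$$N:=\{(u,\;v,\;u+v,\;u+av,\;u+a^*v)\mid u,v\in\C^n\}.$$

\begin{Lem}\label{five}
$(1)$ No nonzero element of $N$ has four zero components.

$(2)$ If $\Phi=\diag(\Phi_1,\dots,\Phi_5)$ with $\Phi_l\in M_n(\C)$ and $\Phi N\subseteq N$, then $\Phi$ is scalar.
\end{Lem}

\begin{proof}
(1) If two of $u$, $v$, $u+v$ vanish, then $u=v=0$.

(2) The third component gives $\Phi_3(u+v)=\Phi_1u+\Phi_2v$ for all $u,v$, so $\Phi_1=\Phi_2=\Phi_3$. The last two components then give $\Phi_4=\Phi_5=\Phi_1$, $\Phi_1a=a\Phi_1$ and $\Phi_1a^*=a^*\Phi_1$. The matrices commuting with $a$ are upper triangular Toeplitz matrices, and those commuting with $a^*$ are lower triangular. Hence $\Phi_1$ is scalar.
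\end{proof}

\begin{Prop}\label{glue}
Let $T\in B_n(\Omega)$ and let $Q\in\{T\}'$ be injective. Suppose that $z_i\in\Omega$, $z_i\to\lambda$ and $\|Q(z_i)\|\to0$. Then, for each infinite set $J\subseteq\N$, Lemma \ref{renorm} applied to $Q$ and $\lambda$ provides an operator $R_J\in B_n(\Omega)$ such that

$(1)$ $\{R_J\}'$ is asymptotically scalar at $\lambda$;

$(2)$ if $R_J$ is similar to $R_{J'}$, then $J$ and $J'$ differ by a finite set.
\end{Prop}

\begin{proof}
By Lemma \ref{fibre}(3), $Q$ is a quasiaffinity. The operator $D$ in $(\dag)$ satisfies $\|D|_{K_{z_i}(T)}\|\to0$, so it is not bounded below.

We choose a subsequence $(w_j)$ of $(z_i)$ and disjoint intervals $[a_j,b_j]$ by induction. First take $0<b_j\le1/j$, with $b_j<a_{j-1}$ if $j>1$. Then take $w_j$ with $\|D|_{K_{w_j}(T)}\|\le b_j/j$. The projection $P((b_j,\infty))$ has norm at most $1/j$ on $K_{w_j}(T)$. Since this space is finite-dimensional and $D$ is injective, there is $0<a_j<b_j$ such that $P([0,a_j))$ also has norm at most $1/j$ on it. Let $U_j:\C^n\to H$ be an isometry with range $K_{w_j}(T)$, and put $V_j:=P([a_j,b_j])U_j$. The $V_j$ are contractions with mutually orthogonal ranges contained in $\ran D$, and
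$$\|U_j-V_j\|\le2/j,\qquad\|DV_j\|\le1/j.$$

We group the indices in blocks of five, writing $w_{k,l}$, $U_{k,l}$, $V_{k,l}$ for the terms with index $5(k-1)+l$, where $k\ge1$ and $1\le l\le5$. Define $\mathbf U_k,\mathbf V_k:W\to H$ by
$$\mathbf U_k\xi:=\sum_{l=1}^5U_{k,l}\xi_l,\qquad\mathbf V_k\xi:=\sum_{l=1}^5V_{k,l}\xi_l.$$
The $\mathbf V_k$ are contractions with mutually orthogonal ranges. As $k\to\infty$, we have $\mathbf U_k-\mathbf V_k\to0$, $D\mathbf V_k\to0$ and $\mathbf V_k^*\mathbf V_k\to I$ in norm.

Let $\Pi$ be the orthogonal projection of $W$ onto $N^\perp$. Put $\Pi_k:=\Pi$ for $k\in J$ and $\Pi_k:=I$ for $k\notin J$, and define
$$\Gamma:=\sum_k\mathbf V_k\Pi_k\mathbf V_k^*,\qquad A:=(D^2+\Gamma)^{1/2}.$$
Then $\|\Gamma\|\le1$, and $\Gamma$ has the form required in Lemma \ref{renorm}: take for the $g_i$ the images under $\mathbf V_k$ of orthonormal bases of the spaces $\ran\Pi_k$. Let $R_J\in B_n(\Omega)$ be the operator associated with $A$. Since
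$$\|A\mathbf V_k\xi\|^2=\|D\mathbf V_k\xi\|^2+\|\Pi_k\mathbf V_k^*\mathbf V_k\xi\|^2,$$
there are numbers $\eta_k\to0$ such that
$$(**)\qquad\big|\,\|A\mathbf U_k\xi\|-\|\Pi_k\xi\|\,\big|\le\eta_k\|\xi\|\quad\mbox{for all }\xi\in W.$$
By Lemma \ref{qs}(1), $AU_{k,l}$ maps $\C^n$ bijectively onto $K_{w_{k,l}}(R_J)$. By $(**)$ and Lemma \ref{five}(1), there is $c>0$ such that $\|AU_{k,l}u\|\ge c\|u\|$ for all large $k$, all $l$ and all $u\in\C^n$.

(1) Let $F\in\{R_J\}'$. There are matrices $\Phi_{k,l}\in M_n(\C)$ with $FAU_{k,l}=AU_{k,l}\Phi_{k,l}$. The matrix $\Phi_{k,l}$ represents $F(w_{k,l})$, and $\|\Phi_{k,l}\|\le\|F\|\|A\|/c$ for large $k$. Put $\Phi^{(k)}:=\diag(\Phi_{k,1},\dots,\Phi_{k,5})$. Then
$$\|A\mathbf U_k\Phi^{(k)}\xi\|=\|FA\mathbf U_k\xi\|\le\|F\|\,\|A\mathbf U_k\xi\|.$$
By $(**)$, every limit point $\Phi$ of the bounded sequence $(\Phi^{(k)})_{k\in J}$ satisfies $\|\Pi\Phi\xi\|\le\|F\|\|\Pi\xi\|$ for all $\xi\in W$. Hence $\Phi N\subseteq N$, and $\Phi$ is scalar by Lemma \ref{five}(2). Therefore $\diam\sigma(F(w_{k,1}))\to0$ as $k\to\infty$ in $J$.

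(2) The points $w_{k,l}$ do not depend on $J$. For $R\in B_n(\Omega)$, put
$$\gamma_k(R):=\min\Big\{\|x_1+\cdots+x_5\|\;\Big|\;x_l\in K_{w_{k,l}}(R),\ \sum_l\|x_l\|^2=1\Big\}.$$
Replacing $R$ by a similar operator changes these numbers by factors that are bounded above and away from zero. By $(**)$, $\gamma_k(R_J)\to1$ as $k\to\infty$ outside $J$. If $0\ne\xi\in N$ and $x_l:=AU_{k,l}\xi_l$, then $\sum_l\|x_l\|^2\ge c^2\|\xi\|^2$ for large $k$, while $\|\sum_lx_l\|\le\eta_k\|\xi\|$ for $k\in J$. So $\gamma_k(R_J)\to0$ as $k\to\infty$ in $J$. Thus the similarity class of $R_J$ determines $J$ up to a finite set.
\end{proof}

\noindent{\bf Proof of Theorem \ref{MAIN2}.}
(1) The set $\Omega$ is bounded, being contained in $\sigma(T)$. So there is a convergent sequence $(z_i)$ of points of $\Omega$ with $\|Q(z_i)\|\to0$. The operators $R_J$ of Proposition \ref{glue} are quasisimilar to $T$ by Lemma \ref{renorm}(2) and strongly irreducible by Lemma \ref{scalar}(1). They fall into continuum many similarity classes by Proposition \ref{glue}(2).

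(2) If $T=T_0^{(n)}$, then $\{T\}'$ contains all $n\times n$ matrices with scalar entries, so $\A_w(T)\cong M_n(\C)$ for $w\in\Omega$. By Lemma \ref{qs}(1), also $\A_w(R_J)\cong M_n(\C)$. Hence the maps $F\mapsto F(w)$ are irreducible representations of $\{R_J\}'$. Their kernels have zero intersection by Lemma \ref{fibre}(1), so the radical is zero. \qed

\medskip
\noindent{\bf Proof of Corollary \ref{MAINCOR}.}
Let $\lambda_1\ne\lambda_2$ be the two points. Apply Proposition \ref{glue} to $Q=T-\lambda_i$ and a sequence tending to $\lambda_i$. For $i=1,2$, we obtain $R_i\in B_n(\Omega)$, quasisimilar to $T$, whose commutant is asymptotically scalar at $\lambda_i$. By Lemma \ref{renorm}(1), there are operators $A_i$ and $Z_i$ with
$$R_iA_i=A_iT,\qquad Z_iR_i=TZ_i,\qquad Z_iA_i=T-\lambda_i,\qquad A_iZ_i=R_i-\lambda_i.$$
Define $\iota:H\to H\oplus H$ and $\rho:H\oplus H\to H$ by
$$\iota x:=(A_1x,A_2x),\qquad\rho(x,y):=\frac{Z_1x-Z_2y}{\lambda_2-\lambda_1}.$$
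These maps intertwine $T$ and $R_1\oplus R_2$, and $\rho\iota=I$. Hence $R_1\oplus R_2$ is similar to $T\oplus R_3$, where $R_3$ is the restriction of $R_1\oplus R_2$ to
$$\ker\rho=\{(x,y)\mid Z_1x=Z_2y\}.$$
Since $T\oplus R_3\in B_{2n}(\Omega)$ and $T\in B_n(\Omega)$, we have $R_3\in B_n(\Omega)$.

Now define $X:H\to\ker\rho$ and $Y:\ker\rho\to H$ by
$$Xx:=\big((R_1-\lambda_2)x,\;A_2Z_1x\big),\qquad Y(x,y):=x.$$
The vector $Xx$ does lie in $\ker\rho$, because $Z_1(R_1-\lambda_2)=(T-\lambda_2)Z_1=Z_2A_2Z_1$. The maps $X$ and $Y$ intertwine $R_1$ and $R_3$, and
$$YX=R_1-\lambda_2,\qquad XY=R_3-\lambda_2.$$
The point $\lambda_2$ is not an eigenvalue of $R_1$ or $R_2$, as these are quasisimilar to $T$. So it is not an eigenvalue of $R_3$. By Lemma \ref{fibre}(3), $YX$ and $XY$ are quasiaffinities, and therefore so are $X$ and $Y$. Thus $R_3$ is quasisimilar to $T$. By Lemma \ref{scalar}, the operators $R_1$, $R_2$ and $R_3$ are strongly irreducible.

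For the last assertion, let $T$ be the direct sum of $n$ backward shifts of multiplicity one. \qed

\begin{Rem}\label{remlocal}
Statement (a) of the introduction is true under a stronger assumption. Let $T\in B_n(\Omega)$, and suppose that $\A_{w_0}(T)$ has only trivial idempotents for some $w_0\in\Omega$. Then every operator $R$ quasisimilar to $T$ is strongly irreducible.

Indeed, let $X,Y$ be as in Lemma \ref{qs}, and let $F\in\{R\}'$ be idempotent. Then $F(w_0)$ is $0$ or $I$ by Lemma \ref{qs}(1). The rank of $F(w)$ is the trace of $(YX)(w)^{-1}(YFX)(w)$, which is continuous on $\Omega$ and hence constant. Since the spaces $K_w(R)$ span a dense subspace, $F$ is $0$ or $I$.
\end{Rem}

We illustrate the results by three examples. The first shows where the dividing line lies in a familiar scale of spaces.

\begin{Bsp}\label{exdir}
For real $\alpha$, let $\mathcal D_\alpha$ be the space of power series $\sum_kc_kz^k$ with $\sum_k(k+1)^\alpha|c_k|^2<\infty$. Let $T_\alpha\in B_1(\D)$ be the adjoint of the operator $M_z$ of multiplication by $z$ on $\mathcal D_\alpha$.

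If $\alpha\le1$, then $1$ is not an eigenvalue of $T_\alpha$, because $\sum_k(k+1)^{-\alpha}$ diverges. So $T_\alpha^{(n)}$ is quasisimilar to strongly irreducible operators for every $n$.

If $\alpha>1$, then $\mathcal D_\alpha$ is a Banach algebra with maximal ideal space $\overline\D$ (see \cite{Sh}), and the commutant of $M_z^{(n)}$ is $M_n(\mathcal D_\alpha)$. An element of this algebra with dense range takes invertible values on $\overline\D$, and is therefore invertible. So every operator quasisimilar to $T_\alpha^{(n)}$ is similar to it. For $n\ge2$, none of these operators is strongly irreducible.
\end{Bsp}

The second example shows that (a) and (b) fail even for adjoints of subnormal contractions. Adding mass inside the disc is the classical way to produce subnormal operators quasisimilar to the shift (see \cite{Ha}). Here the masses are matrices, placed in small clusters.

\begin{Bsp}\label{exsub}
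Let $n\ge2$. Choose unit vectors $u_1,\dots,u_{n+1}\in\C^n$, any $n$ of which are linearly independent, and let $P_l$ be the orthogonal projection onto $u_l^\perp$. For $k\ge2n+2$ and $1\le l\le n+1$, put
$$z_{k,l}:=1-2^{-k}\Big(1+\frac lk\Big),\qquad c_k:=2^{-k}k^{2n+2}.$$
Let $\mathcal H$ be the Hilbert space of all $f\in H^2(\C^n)$ with
$$\|f\|_{\mathcal H}^2:=\|f\|_{H^2}^2+\sum_{k,l}c_k\|P_lf(z_{k,l})\|^2<\infty,$$
and let $S$ be multiplication by $z$ on $\mathcal H$. The formula for the norm exhibits $S$ as a restriction of a normal contraction. We claim that \emph{$S$ is strongly irreducible and quasisimilar to the unilateral shift of multiplicity $n$, that $S^*\in B_n(\D)$, and that $\{S\}'$ maps onto $M_n(\C)$.}

Since $\sum_kc_k<\infty$, the space $\mathcal H$ contains the polynomials. So the inclusion $\iota:\mathcal H\to H^2(\C^n)$ is a quasiaffinity. The estimate $\|f(z_{k,l})\|^2\le2^k\|f\|_{H^2}^2$ shows that multiplication by $1-z$ is a bounded injective map $m:H^2(\C^n)\to\mathcal H$. Its range contains $(I-S)\mathcal H$. This is dense, because a contraction and its adjoint have the same fixed vectors, and $S$ has none except $0$. Thus $S$ is quasisimilar to the shift. As $\iota^*m^*=I-S^*$, Lemma \ref{qs}(2) gives $S^*\in B_n(\D)$. The commutant of $S$ contains the multiplications by elements of $(1-z)M_n(H^\infty)$.

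For $w\in\D$, the range of $S-w$ has codimension $n$, so it equals $\{f\in\mathcal H\mid f(w)=0\}$. Hence each $F\in\{S\}'$ is multiplication by a holomorphic matrix function $\Phi$, and $F\mapsto\Phi(0)$ maps $\{S\}'$ onto $M_n(\C)$. Let $B$ be the Blaschke product with zeros $z_{k,l}$. For $f\in H^2(\C^n)$, we have
$$\|B\Phi f\|_{H^2}\le\|F\|\,\|Bf\|_{\mathcal H}=\|F\|\,\|f\|_{H^2}.$$
Dividing the holomorphic function $B\Phi f$ by $B$ does not change its $H^2$ norm. So $\Phi$ is a multiplier of $H^2(\C^n)$ and is bounded. By Cauchy's estimate,
$$\|\Phi(z_{k,l})-\Phi(z_{k,1})\|=O(1/k).$$

Let $B_{k,l}$ be $B$ with the factor for $z_{k,l}$ removed. The pseudohyperbolic distance between $1-s$ and $1-s'$, for $0<s,s'<1$, is at least $|s-s'|/(s+s')$. It is therefore at least $1/(3k)$ for distinct points $z_{k,l}$ and $z_{k,l'}$. For $z_{k,l}$ and $z_{k',l'}$ with $k\ne k'$, it is at least $(1-\theta)/(1+\theta)$, where $\theta=\frac32\,2^{-|k-k'|}$. Hence
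$$|B_{k,l}(z_{k,l})|\ge\delta k^{-n}$$
with $\delta>0$ independent of $k$ and $l$. Let $\kappa$ be the normalized Szeg\H o kernel at $z_{k,l}$, so that $|\kappa(z_{k,l})|^2\ge2^k/3$. The function $f:=B_{k,l}\kappa u_l$ has norm $1$ in $\mathcal H$, and so
$$\|F\|^2\ge c_k\|P_l\Phi(z_{k,l})f(z_{k,l})\|^2\ge\tfrac13\,\delta^2k^2\,\|P_l\Phi(z_{k,l})u_l\|^2.$$
Consequently, every limit point of $(\Phi(z_{k,1}))_k$ has all of $u_1,\dots,u_{n+1}$ as eigenvectors, and is therefore scalar. If $F$ is idempotent, then $\tr\Phi$ is constant, and it follows that this constant is $0$ or $n$. Thus $F$ is $0$ or $I$.
\end{Bsp}

The third example refutes (c) using only operators in $B_1(\D)$.

\begin{Bsp}\label{exloc}
For $\Lambda\subseteq\{1,-1\}$, let $\mathcal H_\Lambda$ be the space of functions
$$p+g\prod_{\zeta\in\Lambda}(z-\zeta),$$
where $g\in H^2$ and $p$ is a polynomial of degree less than $|\Lambda|$. This representation is unique, and we use the norm $(\|p\|_{H^2}^2+\|g\|_{H^2}^2)^{1/2}$. Up to equivalent norms, these are $H^2$ and local Dirichlet spaces (see \cite{RS}). Let $S_\Lambda$ be multiplication by $z$ on $\mathcal H_\Lambda$. Then $S_\Lambda^*\in B_1(\D)$, and the eigenvalues of $S_\Lambda^*$ of modulus one are exactly the points of $\Lambda$. So the four operators $S_\Lambda^*$ are strongly irreducible and pairwise non-similar.

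The sum map $\mathcal H_{\{1\}}\oplus\mathcal H_{\{-1\}}\to H^2$ has the bounded right inverse
$$h\longmapsto\Big(\frac{1-z}2\,h,\ \frac{1+z}2\,h\Big),$$
and both maps commute with multiplication by $z$. The kernel of the sum map is isomorphic to $\mathcal H_{\{1\}}\cap\mathcal H_{\{-1\}}=\mathcal H_{\{1,-1\}}$. Hence $S_{\{1\}}^*\oplus S_{\{-1\}}^*$ is similar to $S_\emptyset^*\oplus S_{\{1,-1\}}^*$.
\end{Bsp}

We close with two questions left open by our arguments.

\begin{Ques}
$(1)$ Does Theorem \ref{MAIN1}$(1)$ hold without the assumption on idempotents of finite rank? Does it hold for operators on Banach spaces?

$(2)$ Let $T_0\in B_1(\Omega)$ and $n\ge2$. If $\{T_0\}'$ contains a non-invertible quasiaffinity, is $T_0^{(n)}$ quasisimilar to a strongly irreducible operator?
\end{Ques}

By Theorem \ref{MAIN2}, the answer to (2) is positive if every $F\in\{T_0\}'$ with $\inf_{w\in\Omega}\|F(w)\|>0$ is invertible.

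\end{document}
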